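\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALL}{\mathrm{ALL}}
\newcommand{\QSZK}{\mathrm{QSZK}}
\newcommand{\QCSZK}{\mathrm{QCSZK}}
\newcommand{\NIQSZK}{\mathrm{NIQSZK}}
\newcommand{\qpoly}{/\mathrm{qpoly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{On the computational power of statistical zero knowledge with quantum advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\QSZK\qpoly$ be the class of languages that have statistical zero-knowledge proofs with a quantum verifier and quantum advice of polynomial size. We prove that this class contains every language. Two classical messages suffice, and so does one quantum message if the parties share EPR pairs. This answers a question of Scott Aaronson~\cite{pdqp}. The same construction gives a many-one reduction, computable in quantum polynomial time with quantum advice, from the halting problem to the set of Kolmogorov-random strings.
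\end{abstract}

\section{Introduction}

Quantum advice is a trusted state of polynomially many qubits that depends on the length of the input but not on the input itself. Such a state has exponentially many amplitudes, so it can depend on the whole truth table of a language. How much of this table can be recovered?

For some models, very little. Aaronson~\cite{lim, qma} proved that
$$\mathrm{BQP}\qpoly \subseteq \mathrm{PP}/\mathrm{poly} \quad\text{and}\quad \mathrm{QMA}\qpoly \subseteq \mathrm{PSPACE}/\mathrm{poly}.$$
For other models, everything. Write $\ALL$ for the class of all languages. Raz~\cite{raz} showed that two-message interactive proofs with quantum advice exist for all languages. Aaronson~\cite{pdqp} showed that quantum advice and non-collapsing measurements also give $\ALL$.

In both results the advice encodes a low-degree extension of the truth table, and the algorithm obtains the restriction of this polynomial to a line through the input. In Raz's protocol the restriction comes from the prover. The verifier could not have produced it alone, so this is not a zero-knowledge argument.

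Statistical zero knowledge therefore lies between the two groups of results. We consider three classes, which are defined in the next section: Watrous's class $\QSZK$~\cite{wat}, its subclass $\QCSZK$ in which all messages are classical, and Kobayashi's non-interactive class $\NIQSZK$~\cite{kob}.

\medskip
{\bf Open question \cite{pdqp}}

Is $\QSZK\qpoly = \ALL$? Is this true even with classical messages?
\medskip

There is a reason to expect a negative answer. By Nayak's bound~\cite{nayak}, a state of polynomial size cannot store a truth table in the probabilities of measurement outcomes, even if an inverse-polynomial gap is all we ask for. Zero-knowledge proofs can also compare entropies, but again only with an inverse-polynomial gap. Gheorghiu and Hoban~\cite{gh} observed that entropy estimation together with quantum advice decides all languages, but their argument needs exponentially small error.

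The closest recent work concerns private communication. Conditional disclosure of secrets has polynomial cost for every predicate if quantum messages are allowed~\cite{cdqs}; that construction also uses a multilinear extension. Private simultaneous messages protocols of quasipolynomial size are given in~\cite{psm}. We use neither result. For $\QCSZK$ we need polynomial size, classical messages and an efficient verifier at the same time.

We answer both questions positively.

\begin{theorem}
\label{main}
$\QCSZK\qpoly = \NIQSZK\qpoly = \QSZK\qpoly = \ALL$.
\end{theorem}

The proof has a consequence for Kolmogorov complexity. Let $H$ be the halting problem, let $\C_U$ be the plain complexity with respect to a universal decompressor $U$, and put $R := \{ y : \C_U(y) \ge |y|/2 \}$. Polynomial-size circuits can decide $H$ with many queries to $R$~\cite{abkmr}. Under non-uniform many-one reductions, hardness of random strings was shown in~\cite{aghr} for non-interactive statistical zero knowledge. With quantum advice, one query is enough for $H$.

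\begin{theorem}
\label{halt}
For every universal $U$ there is a polynomial-time quantum algorithm with quantum advice that maps $x$ to a string $y$ such that, with probability at least $1-2^{-|x|}$, we have $x \in H$ if and only if $y \in R$.
\end{theorem}

Both theorems are about quantum advice. We do not prove their analogues for classical advice.

Our plan resembles Milovanov's construction of a universal decompressor whose random strings decide $H$ in polynomial time~\cite{mil}. That construction has two steps. First, the answer is hidden in a small change of the complexity of a string $z$. Second, $z$ is replaced by the fingerprint $A \circ Az$, where $A$ is a random matrix and $\circ$ is concatenation. The fingerprint turns the small change into the difference between a random and a non-random string. We take two analogous steps and borrow this form of the fingerprint, with the entropy of a measurement in place of Kolmogorov complexity.

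To see how a bit can be hidden in an entropy, take four signs $\sigma_1,\dots,\sigma_4 \in \{\pm1\}$ and measure the two-qubit state $\frac12\sum_j \sigma_j\ket{j}$ in the Hadamard basis.
\begin{itemize}
    \item If the product of the signs is $+1$, the outcome is determined, so its entropy is $0$.
    \item If the product is $-1$, the outcome is uniform, so its entropy is $2$.
\end{itemize}

A low-degree extension expresses the answer on an input of length $n$ as a product of $q = O(n)$ signs lying on a line. So we need the same effect for $q$ signs. Each outcome probability is only a quadratic polynomial in the signs, and one might expect the effect to vanish exponentially fast. It does not, because amplitudes can cancel and the function $t \log t$ is not smooth at zero. Lemma~\ref{gap} shows that the product of the signs changes the average entropy by at least $q^{-3/2}$. This is the new ingredient.

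The other ingredients are known. Collapsing the advice to a line follows~\cite{raz, pdqp}. In the entropy setting, the fingerprint step is the leftover hash lemma~\cite{hill} applied to many independent samples, as in~\cite{gsv}. The final protocols are those of~\cite{gmw, sv} and~\cite{kob}, adapted to advice.

Section~\ref{sec_def} contains the definitions, and Section~\ref{sec_prep} contains one lemma for each of the two steps. In Section~\ref{sec_adv} we define the advice state and the way it is measured. The two protocols and the reduction are described in Section~\ref{sec_alg} and analysed in Section~\ref{sec_cor}.

\section{Definitions and some standard facts}
\label{sec_def}

We write $\log$ for the binary logarithm and set $0\log 0 := 0$. The \emph{distance} between two distributions or two states is half of the $\ell_1$-norm or trace norm of their difference. The \emph{density} of a set $T \subseteq \{0,1\}^M$ is $|T|/2^M$.

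For a random string $Z$ put $\iota(z) := -\log \Pr[Z=z]$. The \emph{entropy} of $Z$ is $\E\,\iota(Z)$.

\emph{Advice} is a sequence of pure states $\ket{\varphi_n}$ on $\mathrm{poly}(n)$ qubits. An algorithm with this advice receives an input $x$ of length $n$ and polynomially many copies of $\ket{\varphi_n}$.

A language $L$ belongs to $\QSZK\qpoly$ if there are advice, a polynomial-time quantum verifier with this advice, and an unbounded prover such that the following holds for every $x$ of length $n \ge 1$.
\begin{itemize}
    \item \textbf{Completeness:} if $x \in L$, the verifier accepts with probability at least $1-2^{-n}$.
    \item \textbf{Soundness:} if $x \notin L$, the verifier accepts with probability at most $2^{-n}$, whatever the prover does.
    \item \textbf{Zero knowledge:} if $x \in L$, a polynomial-time quantum simulator with the same advice produces the verifier's state after each message, up to distance $2^{-n}$.
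\end{itemize}
As in~\cite{wat}, the last condition concerns the honest verifier. He is run unitarily, and his state includes all his private qubits. The usual definitions allow larger errors, so they can only give larger classes.

The class $\QCSZK\qpoly$ is obtained by requiring all messages to be classical. In $\NIQSZK\qpoly$ the parties start with polynomially many shared EPR pairs, and the only message is a quantum message from the prover.

The \emph{fidelity} of two states is $F(\rho,\sigma) := \|\sqrt{\rho}\sqrt{\sigma}\|_1$. We use the following properties, whose proofs can be found in~\cite{book}.

\begin{fact}
\label{fid}
\begin{enumerate}
    \item If $\rho$ and $\sigma$ are at distance $d$, then $1-F(\rho,\sigma) \le d \le \sqrt{1-F(\rho,\sigma)^2}$.
    \item Fidelity does not decrease under measurements or partial traces.
    \item (Uhlmann) Let $\ket{\Psi}$ on registers $(\mathsf Y,\mathsf G)$ and $\ket{\Phi}$ on registers $(\mathsf Y,\mathsf G')$ have reduced states $\rho$ and $\sigma$ on $\mathsf Y$, and let $\dim \mathsf G \ge \dim \mathsf G'$. Then some isometry from $\mathsf G'$ to $\mathsf G$ maps $\ket{\Phi}$ to a state $\ket{\Psi'}$ with $|\langle \Psi|\Psi'\rangle| = F(\rho,\sigma)$.
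\end{enumerate}
\end{fact}

The \emph{swap test}~\cite{bcww} of a register against a copy of $\ket{\Psi}$ accepts according to the operator $(I+\ket{\Psi}\bra{\Psi})/2$.

\begin{fact}[Hoeffding]
\label{hoef}
Let $X$ be a sum of $m$ independent random variables, each taking values in an interval of length $B$. For $t>0$, each of the events $X \ge \E X + t$ and $X \le \E X - t$ has probability at most $\exp(-2t^2/(mB^2))$.
\end{fact}

Finally, $\C_U(y)$ is the length of a shortest $d$ with $U(d)=y$. The decompressor $U$ is \emph{universal} if $\C_U \le \C_{U'}+O(1)$ for every partial computable $U'$. For every integer $j \ge 0$, fewer than $2^j$ strings have complexity less than $j$.

\section{Preliminary lemmas}
\label{sec_prep}

Let $q$ be a positive multiple of $4$. For $b \in \{0,1\}$, choose $q$ signs uniformly subject to their product being $(-1)^b$, and let $S_b$ be their sum. Define
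$$\delta_b := \E\left[\frac{S_b^2}{q}\log\frac{S_b^2}{q}\right].$$

\begin{lemma}
\label{gap}
We have
$$\delta_0-\delta_1 = \frac{8}{q\ln 2}\int_0^\infty \frac{\sin^q\theta}{\theta^3}\,d\theta \;\ge\; q^{-3/2}.$$
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_q$ be independent uniform signs with sum $S$ and product $\chi$. Conditioning on $\chi=(-1)^b$ multiplies the probabilities by $1+(-1)^b\chi$. Hence, for every function $f$,
$$\E f(S_0)-\E f(S_1) = 2\,\E[\chi f(S)].$$
Since $q>2$, we have $\E[\chi]=\E[\chi S^2]=0$. Therefore
\begin{equation}
\label{eq1}
\delta_0-\delta_1=\frac{4}{q\ln 2}\,\E\big[\chi S^2\ln|S|\big].
\end{equation}

We now express $t^2\ln|t|$ through cosines. For real $t$ let
$$J(t):=\int_0^\infty \Big(\cos t\theta-1+\frac{t^2\theta^2}{2}\,\mathbf 1[\theta\le 1]\Big)\frac{d\theta}{\theta^3}.$$
This integral converges absolutely. For $t\ne0$ the substitution $u=|t|\theta$ gives
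$$J(t)=t^2\int_0^\infty \Big(\cos u-1+\frac{u^2}{2}\,\mathbf 1[u\le |t|]\Big)\frac{du}{u^3}=t^2J(1)+\frac{t^2}{2}\ln|t|.$$
The resulting identity also holds for $t=0$. Using $\E[\chi]=\E[\chi S^2]=0$ again, we get
\begin{equation}
\label{eq2}
\E\big[\chi S^2\ln|S|\big]=2\,\E[\chi J(S)]=2\int_0^\infty \E[\chi\cos S\theta]\,\frac{d\theta}{\theta^3}.
\end{equation}
By independence, and because $4$ divides $q$,
$$\E\big[\chi e^{iS\theta}\big]=\prod_{j=1}^q\E\big[\sigma_je^{i\sigma_j\theta}\big]=(i\sin\theta)^q=\sin^q\theta.$$
Take real parts and substitute into~\eqref{eq2} and~\eqref{eq1}. This proves the equality in the lemma.

The integrand $\sin^q\theta/\theta^3$ is non-negative. For $\theta=\pi/2-\alpha$ with $0\le\alpha\le q^{-1/2}$ we have $\theta^3<4$ and
$$\sin^q\theta=\cos^q\alpha\ge(1-\alpha^2/2)^q\ge 1-q\alpha^2/2\ge 1/2.$$
So the integral is at least $q^{-1/2}/8$, and the inequality follows.
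\end{proof}

The second lemma describes the fingerprint. It is standard, but the proof is short and we include it. A matrix is identified with the string of its entries, and products are taken modulo $2$.

\begin{lemma}
\label{hash}
Let $Z$ be a random string of fixed length, and let $\ell,s$ be positive integers. Let $A$ be a uniformly random binary $\ell\times|Z|$ matrix, independent of $Z$. Put $Y:=A\circ AZ$.
\begin{enumerate}
    \item If $\iota(Z)\ge\ell+10s$ with probability at least $1-e^{-s}$, then $Y$ is within distance $2^{-s}$ of the uniform distribution.
    \item If $\iota(Z)\le\ell-10s$ with probability at least $1-e^{-s}$, then with probability at least $1-2^{-s}$ the string $Y$ belongs to
    $$T:=\{A'\circ A'z : A'\in\{0,1\}^{\ell\times|Z|},\ \iota(z)\le\ell-10s\}.$$
    The density of $T$ is at most $2^{-10s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $Z'$ be $Z$ conditioned on $\iota(Z)\ge\ell+10s$. It is within distance $e^{-s}$ of $Z$. The condition has probability at least $1/2$, so every value of $Z'$ has probability at most $2^{1-\ell-10s}$.

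For $z\ne z'$ we have $\Pr[Az=Az']=2^{-\ell}$. Hence two independent copies of $A\circ AZ'$ coincide with probability at most
$$2^{-\ell|Z|}\big(2^{1-\ell-10s}+2^{-\ell}\big)=2^{-|Y|}\big(1+2^{1-10s}\big).$$
By the Cauchy--Schwarz inequality, $A\circ AZ'$ is within distance $\frac12\sqrt{2^{1-10s}}\le2^{-5s}$ of the uniform distribution. Finally, $e^{-s}+2^{-5s}\le2^{-s}$.

For the second part, $Y\in T$ whenever $\iota(Z)\le\ell-10s$. At most $2^{\ell-10s}$ strings $z$ satisfy this inequality. So for each $A'$ the set $T$ contains at most a $2^{-10s}$ fraction of the $2^\ell$ strings that start with $A'$.
\end{proof}

\section{Definition of the advice state}
\label{sec_adv}

Fix $n\ge1$ and an arbitrary function $D\colon\{0,1\}^n\to\{0,1\}$. Let $q=2^k$ be the least power of two with $q\ge\max(4,n+1)$, and let $\F$ be the field with $q$ elements. Identify $\F$ with $\{0,1\}^k$ so that addition is bitwise. Fix an $\F_2$-linear map $\tau\colon\F\to\F_2$ with $\tau(1)=1$.

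Consider the polynomial
$$P(z_0,z_1,\dots,z_n):=z_0^{\,q-1-n}\sum_{u\in\{0,1\}^n}D(u)\prod_{i=1}^n\big(z_i+(1+u_i)z_0\big).$$
All its monomials have degree $q-1$, and $P(1,x)=D(x)$ for $x\in\{0,1\}^n$. Put $c(z):=\tau(P(z))$. The advice is the following state on $(n+1)k$ qubits:
$$\ket{\varphi_D}:=q^{-(n+1)/2}\sum_{z\in\F^{n+1}}(-1)^{c(z)}\ket{z}.$$

\begin{lemma}
\label{line}
For all $x\in\{0,1\}^n$ and $v\in\F^n$ we have
$$\sum_{\lambda\in\F}c(\lambda,v+\lambda x)=D(x) \pmod 2.$$
\end{lemma}

\begin{proof}
The expression $P\big((0,v)+\lambda(1,x)\big)$ is a polynomial in $\lambda$ of degree at most $q-1$. By homogeneity, its coefficient of $\lambda^{q-1}$ is $P(1,x)=D(x)$. The sum $\sum_{\lambda\in\F}\lambda^j$ equals $0$ for $0\le j\le q-2$ and equals $1$ for $j=q-1$. Hence $\sum_\lambda P(\lambda,v+\lambda x)=D(x)$. Now apply $\tau$.
\end{proof}

Given $x$, one copy of $\ket{\varphi_D}$ is \emph{measured} as follows.
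\begin{enumerate}
    \item Apply the map $\ket{\lambda}\ket{w}\mapsto\ket{\lambda}\ket{w+\lambda x}$, where $\lambda\in\F$ and $w\in\F^n$. Measure the second register and call the result $v$.
    \item Choose $a\in\{0,1\}^{\F}$ uniformly among the vectors of even weight. Apply the map $\ket{\lambda}\mapsto(-1)^{a_\lambda}\ket{\lambda}$.
    \item Apply the Hadamard gate to each of the $k$ remaining qubits and measure them. Call the result $o$.
\end{enumerate}
The \emph{outcome} is $\omega:=(v,a,o)$. We omit the last bit of $a$, which is determined by the others, so $\omega$ is a string of length $N:=nk+(q-1)+k$. All three steps are implemented exactly by circuits of size $\mathrm{poly}(n)$ made of Hadamard, NOT, CNOT and Toffoli gates.

\begin{lemma}
\label{ent}
The entropy of $\omega$ is $N-\delta_{D(x)}$. All values of $\iota(\omega)$ that occur with positive probability lie in $[N-k,N+k]$.
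\end{lemma}

\begin{proof}
In Step 1 the result $v$ is uniform. Since $\F$ has characteristic two, the remaining state is
$$q^{-1/2}\sum_{\lambda\in\F}(-1)^{c(\lambda,v+\lambda x)}\ket{\lambda}.$$
Let $o\cdot\lambda$ be the inner product of bit strings modulo $2$, and put
$$S(v,a,o):=\sum_{\lambda\in\F}(-1)^{c(\lambda,v+\lambda x)+a_\lambda+o\cdot\lambda}.$$
Given $v$ and $a$, the result $o$ has amplitude $S/q$. So the outcome $(v,a,o)$ has probability
$$q^{-n}\cdot2^{-(q-1)}\cdot\frac{S^2}{q^2}=2^{-N}\,\frac{S^2}{q}.$$
The entropy is therefore $N$ minus the average of $\frac{S^2}{q}\log\frac{S^2}{q}$ over all $2^N$ triples.

Fix $v$ and $o$. The number of $\lambda$ with $o\cdot\lambda=1$ is $0$ or $q/2$, so it is even. By Lemma~\ref{line}, the product of the $q$ signs in the sum $S$ is $(-1)^{D(x)}$. As $a$ runs over the vectors of even weight, every sign vector with this product appears exactly once. Hence the average is $\delta_{D(x)}$.

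The second statement holds because $S\ne0$ implies $1/q\le S^2/q\le q$.
\end{proof}

We now take the fingerprint of many outcomes. For a positive integer $s$ put
$$m:=32k^2q^3s,\qquad h:=N-\frac{\delta_0+\delta_1}{2}.$$
Each $\delta_b$ is an explicit sum of at most $q+1$ terms. So an integer $\ell$ with $|\ell-mh|\le1$ can be computed from $n$ and $s$ in time $\mathrm{poly}(n,s)$; we fix one such procedure. Lemma~\ref{ent} gives $h\ge N-k\ge3$, so $\ell\ge m$.

The \emph{sampler} measures $m$ copies of $\ket{\varphi_D}$ and concatenates the outcomes into a string $Z$. It then chooses a uniformly random binary $\ell\times mN$ matrix $A$ and outputs
$$Y:=A\circ AZ.$$
It runs in time $\mathrm{poly}(n,s)$, and its circuit does not depend on $D$. Let $M:=\ell mN+\ell$ be the length of $Y$.

\begin{lemma}
\label{samp}
\begin{enumerate}
    \item If $D(x)=1$, then $Y$ is within distance $2^{-s}$ of the uniform distribution on $\{0,1\}^M$.
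    \item If $D(x)=0$, then with probability at least $1-2^{-s}$ the string $Y$ belongs to a set $T$ of density at most $2^{-10s}$. This set is computable from $x$, $s$ and the truth table of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{ent}, $\iota(Z)$ is a sum of $m$ independent variables. Each of them has mean $N-\delta_{D(x)}$ and takes values in an interval of length $2k$. Put $t:=mq^{-3/2}/4$. Since $k\ge2$ and $q\ge4$,
$$t=8k^2q^{3/2}s\ge256s,\qquad \exp\Big(-\frac{2t^2}{m(2k)^2}\Big)=e^{-s}.$$

If $D(x)=1$, then $\E\,\iota(Z)\ge mh+2t$ by Lemma~\ref{gap}. By Fact~\ref{hoef}, with probability at least $1-e^{-s}$ we have $\iota(Z)\ge mh+t\ge\ell+10s$.

If $D(x)=0$, then $\E\,\iota(Z)\le mh-2t$. In the same way, with probability at least $1-e^{-s}$ we have $\iota(Z)\le mh-t\le\ell-10s$.

Both statements now follow from Lemma~\ref{hash}. The probabilities of the values of $Z$ are rational numbers given by the formula in the proof of Lemma~\ref{ent}. Hence the set $T$ is computable.
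\end{proof}

\section{Algorithms}
\label{sec_alg}

Let $L$ be any language and let $x$ have length $n\ge1$. In both protocols we use
$$r:=n+1,\qquad s:=3n+3.$$

\paragraph{Protocol 1 (two classical messages).}
For $u\in\{0,1\}^n$ let $D(u):=0$ if $u\in L$, and $D(u):=1$ otherwise. The advice is $\ket{\varphi_D}$.
\begin{enumerate}
    \item The verifier chooses random bits $b_1,\dots,b_r$. If $b_i=0$, he obtains $y_i$ from a fresh run of the sampler. If $b_i=1$, he chooses $y_i\in\{0,1\}^M$ uniformly. He sends $y_1,\dots,y_r$.
    \item The prover sends bits $b'_1,\dots,b'_r$, where $b'_i=0$ exactly when $y_i$ belongs to the set $T$ of Lemma~\ref{samp}.
    \item The verifier accepts if $b'_i=b_i$ for all $i$.
\end{enumerate}

\paragraph{Protocol 2 (non-interactive).}
Now let $D(u):=1$ if $u\in L$, and $D(u):=0$ otherwise. The advice is again $\ket{\varphi_D}$.

Run the sampler unitarily: produce its random bits by Hadamard gates, and replace each measurement by copying into fresh qubits. At the end, copy the output register $\mathsf Y$ in the computational basis. Let $\mathsf G$ consist of all qubits outside $\mathsf Y$, including this copy. We obtain a pure state $\ket{\Psi}$ on $(\mathsf Y,\mathsf G)$ that can be prepared from the advice in polynomial time. Its reduced state $\rho$ on $\mathsf Y$ is diagonal, and the diagonal is the distribution of $Y$.

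The parties share $r$ blocks of $M$ EPR pairs. Call the verifier's halves of these blocks $\mathsf Y_1,\dots,\mathsf Y_r$.
\begin{enumerate}
    \item The prover applies to his half of each block the isometry from Fact~\ref{fid} that brings the block closest to $\ket{\Psi}$. He sends the resulting registers $\mathsf G_1,\dots,\mathsf G_r$.
    \item For each $i$, the verifier prepares a copy of $\ket{\Psi}$ and runs the swap test of $(\mathsf Y_i,\mathsf G_i)$ against it. He accepts if all tests accept.
\end{enumerate}

\paragraph{The reduction from $H$ to $R$.}
Let $D$ be the characteristic function of $H$ on strings of length $n$, and let $s:=n+1$. The reduction runs the sampler on $x$ with advice $\ket{\varphi_D}$ and outputs
$$y:=Y\circ0^{M-4s}.$$
(Note that $M\ge\ell\ge m\ge4s$.) For the finitely many short inputs excluded in the proof below, it instead outputs a fixed string in $R$ or a fixed string outside $R$, according to a built-in table.

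\section{Correctness}
\label{sec_cor}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\varepsilon:=2^{-s}$. Our choice of $r$ and $s$ gives
\begin{equation}
\label{par}
\sqrt{2r\varepsilon}\le2^{-n},\qquad 2^{-r}+r\varepsilon\le2^{-n},\qquad 2^{-r}+4\varepsilon\le2^{-n}.
\end{equation}
We show that both protocols meet the three requirements.

\medskip
{\bf Protocol 1, if $x\in L$.}
Here $D(x)=0$. By Lemma~\ref{samp}, an output of the sampler misses $T$ with probability at most $\varepsilon$, and a uniform string hits $T$ with probability at most $\varepsilon$. So $b'=b$ with probability at least $1-r\varepsilon$. This proves completeness.

For zero knowledge, run the verifier unitarily. Sending the classical message $\bar y=(y_1,\dots,y_r)$ means copying it into a register $\mathsf P$ that stays with the prover. After the first message the joint state is
$$\sum_{b,\bar y}\sqrt{p(b,\bar y)}\;\ket{b}\ket{\bar y}\ket{g_{b,\bar y}}\ket{\bar y}_{\mathsf P}.$$
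Here $p$ is the joint distribution of $b$ and $\bar y$, and the unit vector $\ket{g_{b,\bar y}}$ describes the verifier's other qubits. The simulator prepares this state exactly by running the verifier, and later discards $\mathsf P$.

The prover's answer appends $\ket{b'(\bar y)}$ to each term. The simulator appends $\ket{b}$ instead. The inner product of the two resulting pure states is $\Pr[b'=b]\ge1-r\varepsilon$. By Fact~\ref{fid}, their distance is at most $\sqrt{2r\varepsilon}$. Discarding $\mathsf P$ does not increase it.

\medskip
{\bf Protocol 1, if $x\notin L$.}
Here $D(x)=1$. Replace each output of the sampler by a uniform string. By Lemma~\ref{samp}, this changes the distribution of $(b,\bar y)$ by at most $r\varepsilon$. After the replacement $\bar y$ is independent of $b$. So any prover guesses $b$ with probability at most $2^{-r}+r\varepsilon$.

By~\eqref{par}, $L\in\QCSZK\qpoly$. A prover gains nothing if the channel is quantum, because the verifier keeps a copy of $\bar y$ and measures the answer. Hence also $L\in\QSZK\qpoly$.

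\medskip
{\bf Protocol 2, if $x\in L$.}
Let $\mu:=I/2^M$; this is the reduced state of each $\mathsf Y_i$. Here $D(x)=1$, so $\rho$ is within distance $\varepsilon$ of $\mu$, and $F(\rho,\mu)\ge1-\varepsilon$. The register $\mathsf G$ has at least $M$ qubits, so Uhlmann's theorem applies. Each pair $(\mathsf Y_i,\mathsf G_i)$ is therefore in a pure state $\ket{\Psi'}$ with $|\langle\Psi|\Psi'\rangle|\ge1-\varepsilon$.

It follows that $\ket{\Psi'}^{\otimes r}$ is within distance $\sqrt{2r\varepsilon}$ of $\ket{\Psi}^{\otimes r}$. The latter state passes all tests with certainty, which proves completeness. The simulator outputs $\ket{\Psi}^{\otimes r}$ together with the verifier's unused copies of the advice, which proves zero knowledge.

\medskip
{\bf Protocol 2, if $x\notin L$.}
Here $D(x)=0$. Consider the measurement that checks whether $\mathsf Y$ holds a string from $T$. It says ``no'' on $\rho$ with probability at most $\varepsilon$, and it says ``yes'' on $\mu$ with probability at most $\varepsilon$. By Fact~\ref{fid},
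$$F(\rho,\mu)\le2\sqrt{\varepsilon}.$$

Let $\xi$ be the state of all pairs $(\mathsf Y_i,\mathsf G_i)$ after an arbitrary action of the prover, and let $\xi_i$ be its reduced state on the $i$th pair. The prover cannot change the reduced state $\mu$ of $\mathsf Y_i$. So for every $i$,
$$\bra{\Psi}\xi_i\ket{\Psi}=F\big(\ket{\Psi}\bra{\Psi},\xi_i\big)^2\le F(\rho,\mu)^2\le4\varepsilon.$$

Let $\Pi_i$ be the projector onto $\ket{\Psi}$ in the $i$th pair. The verifier accepts with probability
$$\mathrm{tr}\Big(\xi\prod_{i=1}^r\frac{I+\Pi_i}{2}\Big)=2^{-r}\sum_{K\subseteq\{1,\dots,r\}}\mathrm{tr}\Big(\xi\prod_{i\in K}\Pi_i\Big).$$
The term with $K=\emptyset$ equals $1$. The projectors commute, so any other term is at most $\mathrm{tr}(\xi\,\Pi_i)\le4\varepsilon$, where $i$ is any element of $K$. The total is at most $2^{-r}+4\varepsilon$.

By~\eqref{par}, $L\in\NIQSZK\qpoly$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{halt}]
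The output $y$ has length $2M-4s$. So $y\in R$ means $\C_U(y)\ge M-2s$.

\medskip
{\bf If $x\in H$.}
Fewer than $2^{M-2s}$ strings have complexity less than $M-2s$, and different values of $Y$ give different strings $y$. By Lemma~\ref{samp}, $Y$ is within distance $2^{-s}$ of uniform. Hence $y\notin R$ with probability at most $2^{-2s}+2^{-s}\le2^{-n}$.

\medskip
{\bf If $x\notin H$.}
With probability at least $1-2^{-s}$ we have $Y\in T$. In this case $y$ can be described by the following data:
\begin{itemize}
    \item a self-delimiting code of $n$, which takes $O(\log n)$ bits;
    \item the string $x$, which takes $n$ bits;
    \item the number of halting programs of length $n$, which takes $n+1$ bits;
    \item the index of $Y$ in $T$, which takes $M-10s$ bits.
\end{itemize}
To decode, run all programs of length $n$ in parallel until the given number of them have halted. This yields the truth table of $D$. By Lemma~\ref{samp} we can then compute $T$, and hence $Y$ and $y$. Since $s=n+1$,
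$$\C_U(y)\le M-10s+2n+O(\log n)<M-2s$$
for all sufficiently large $n$. So $y\notin R$.
\end{proof}

\end{document}
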